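\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}

\title{\scshape Local dimer moves by weighted counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartarsky, Lichev and Toninelli proved that every dimer configuration on $[n]^d$ has order $n^{d-2}$ disjoint alternating cycles of length at most $4d-2$, so that all components of the associated local dynamics are large. We give a one-page proof of this theorem, in which the main estimate comes from summing a quadratic function over the dimers. The proof covers boxes of any shape and improves the constant from $1/(320d^6)$ to $1/(3d^3)$. With a different weight, we find order $n$ disjoint alternating cycles of length at most $6$ in three dimensions. We also shorten the proof of ergodicity on the unit hypercube. All arguments are self-contained.
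\end{abstract}

\section{Introduction}
A natural way to sample a dimer configuration is to rearrange a few neighbouring dimers at a time. On a simply connected region of the square lattice, Thurston's height function~\cite{Thurston} shows that such moves lead from any configuration to any other. In higher dimensions this tool is lost, and it takes an argument even to show that some move is always available.

The main result of Hartarsky, Lichev and Toninelli~\cite{HLT} on large boxes is that order $n^{d-2}$ independent moves are available in every configuration on $[n]^d$. Our purpose is to give a simpler proof of this result. That proof is contained entirely in Section~\ref{sec:degree}. Two further, independent sections treat other theorems of~\cite{HLT}.

\subsection{Model}
We keep the notation of~\cite{HLT}. Write $[n]=\{1,\dots,n\}$. A \emph{shape} is a vector $\bn=(n_1,\dots,n_d)$ of integers $n_i\ge2$ with even product. The \emph{box} $\bbQ^d_\bn$ is the subgraph of the nearest-neighbour lattice $\bbZ^d$ induced by $[n_1]\times\dots\times[n_d]$. It is denoted by $\bbQ^d_n$ if all sides equal $n$, and by $\bbQ^d$ if they all equal $2$. A \emph{unit cube} of a box is a translate of $\bbQ^d$ contained in it. A vertex is \emph{even} or \emph{odd} according to the sum of its coordinates.

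A \emph{dimer configuration} is a perfect matching, and its edges are \emph{dimers}. We write $\mu(\bv)$ for the vertex matched to $\bv$. A cycle is \emph{alternating} if its edges are dimers and non-dimers in turn, and \emph{switching} it interchanges the two kinds. The graph $\cD_\ell(G)$ has the dimer configurations on $G$ as its vertices, and two of them are adjacent when they differ by switching one cycle of length at most $2\ell$. Disjointness of cycles always refers to their vertex sets.

\subsection{Background}
\label{subsec:background}
Whether $\cD_3(\bbQ^3_\bn)$ is connected for every shape is, to our knowledge, still open; see~\cite{CSW,FKMS} and the survey~\cite{KS}. Freire, Klivans, Milet and Saldanha~\cite{FKMS} asked whether this graph can have isolated vertices. It cannot, because every configuration on a box has a unit cube containing more than $2^{d-2}$ dimers~\cite[Theorem~3]{HLT}. We call such a cube \emph{dense}.

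The theorem that concerns us most is~\cite[Theorem~4]{HLT}. It states that for $d\ge3$ and even $n$, the graph $\cD_{2d-1}(\bbQ^d_n)$ has minimum degree at least $n^{d-2}/(320d^6)$, and that its components have size at least $2^{n^{d-2}/(320d^6)}$. An example in the same paper shows that the exponent $d-2$ in the degree bound cannot be raised. We know of no proof other than the original one.

That proof has a local part and a global part. The local part finds a short alternating cycle next to each vertex of a certain kind, called authorised. The global part, which carries the difficulty, shows that authorised vertices are numerous. It cuts the box into layers, controls two families of error terms, and deduces through several cases that the number of dimers between consecutive layers varies slowly. We keep the local part and replace the global part by a single inequality.

\subsection{Results}
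Our main theorem is the following.

\begin{theorem}[Degree and component size]
\label{th:main}
Let $d\ge2$, let $\bn$ be a $d$-dimensional shape, and set
\[K=\frac{n_1\cdots n_d}{d^2\sum_{i=1}^d(n_i+1)^2}.\]
Every dimer configuration on $\bbQ^d_\bn$ has at least $K$ disjoint alternating cycles of length at most $4d-2$. Hence, $\cD_{2d-1}(\bbQ^d_\bn)$ has minimum degree at least $K$, and all its components have size at least $2^K$.
\end{theorem}

When all sides equal $n$, we have $K=n^d/(d^3(n+1)^2)\ge n^{d-2}/(3d^3)$, so Theorem~\ref{th:main} contains \cite[Theorem~4]{HLT} in full. The same proof improves on~\cite[Theorem~5]{HLT}, which has $2^d/d^4$ in place of $2^{d-1}/d^2$ in the next statement.

\begin{theorem}[The case of $\bbQ^d$]
\label{th:unit}
For $d\ge3$, the graph $\cD_{d-1}(\bbQ^d)$ has minimum degree at least $2^{d-1}/d^2$, and all its components have size at least $2^{2^{d-1}/d^2}$.
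\end{theorem}

Weights also turn the single dense cube of~\cite[Theorem~3]{HLT} into many. In three dimensions, this gives linearly many moves of length at most $6$, whereas Theorem~\ref{th:main} allows length $10$.

\begin{theorem}[Many dense cubes]
\label{th:dense}
Let $d\ge2$. Every dimer configuration on a box $\bbQ^d_\bn$ has a dense unit cube, and on $\bbQ^d_n$ it has at least $(n/2)^{d-2}$ of them. Moreover, for even $n$, the graph $\cD_3(\bbQ^3_n)$ has minimum degree at least $n/16$, and all its components have size at least $2^{n/16}$.
\end{theorem}

Finally, we reprove~\cite[Theorem~6]{HLT}, following the original strategy but with a lighter isoperimetric input that we prove directly.

\begin{theorem}[Ergodicity on $\bbQ^d$]
\label{th:ergodic}
For $d\ge2$, any two vertices of $\cD_{2d-2}(\bbQ^d)$ are joined by a path of length at most $(d-1)2^{d-1}$.
\end{theorem}

We do not revisit the two remaining theorems of~\cite{HLT}, on diameter lower bounds and on the triangular lattice.

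\section{Many disjoint cycles: proof of Theorems~\ref{th:main} and~\ref{th:unit}}
\label{sec:degree}
Fix a dimer configuration $D$ on $\bbQ^d_\bn$ with $d\ge2$, and let $V$ be the vertex set of the box. For $\bv\in V$, set
\[\varphi(\bv)=2\bv-\mu(\bv)\in\bbZ^d.\]
Thus, for every dimer $\bu\bv$, the points $\varphi(\bu),\bu,\bv,\varphi(\bv)$ are consecutive along a lattice line. The vertices in $A=V\setminus\varphi(V)$ are the \emph{authorised} vertices of~\cite{HLT}.

The idea is that $\varphi$ pushes the two ends of each dimer apart. It therefore lowers the sum of a concave function, and the vertices missed by $\varphi$ must account for the loss. Discrete second differences already appear in the layer analysis of~\cite{HLT}, which is what suggests a quadratic function.

\begin{lemma}
\label{lem:count}
We have $|A|\ge 8|V|/\sum_{i=1}^d(n_i+1)^2$.
\end{lemma}
\begin{proof}
Let $f(\bx)=\sum_{i=1}^d x_i(n_i+1-x_i)$. Since $(t-1)^2+(t+2)^2-t^2-(t+1)^2=4$ for all $t$, and the linear terms cancel, every dimer $\bu\bv$ satisfies
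\[f(\bu)+f(\bv)-f(\varphi(\bu))-f(\varphi(\bv))=4.\]
The function $f$ is non-negative on $\prod_i[0,n_i+1]$, which contains $\varphi(V)$, and each vertex of $V\setminus A$ equals $\varphi(\bv)$ for at least one $\bv\in V$. Summing over the $|V|/2$ dimers thus gives
\[\sum_{\bw\in A}f(\bw)\ \ge\ \sum_{\bv\in V}f(\bv)-\sum_{\bv\in V}f(\varphi(\bv))\ =\ 2|V|.\]
The lemma follows, as $f\le\sum_i(n_i+1)^2/4$.
\end{proof}

The next lemma and its proof are those of~\cite[Lemma~9]{HLT}, phrased in terms of dimers. Let $\Delta\ge3$ be an upper bound on the degrees in the box.

\begin{lemma}
\label{lem:local}
For every $\bw\in A$, there is an alternating cycle $C_\bw$ with at most $\Delta-1$ dimers, each of which has an endpoint adjacent to $\bw$.
\end{lemma}
\begin{proof}
Let $S\neq\varnothing$ be the set of neighbours of $\bw$ other than $\mu(\bw)$. For $\bv\in S$, we have $\mu(\bv)\neq\bw$ and $\varphi(\bv)\ne\bw$, so the dimer of $\bv$ is perpendicular to the edge $\bw\bv$. Hence $\bw,\bv,\mu(\bv)$ are three corners of a unit square of the box. Call the fourth corner $\sigma(\bv)$. It differs from $\bv$ and is adjacent to both $\bw$ and $\mu(\bv)$.

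If $\sigma(\bv)=\mu(\bw)$ for some $\bv\in S$, take this square as $C_\bw$. Otherwise, $\sigma$ maps $S$ into itself without fixed points, so it has a periodic orbit $\bv^1,\dots,\bv^k$ with $2\le k\le|S|\le\Delta-1$. Then take the cycle $\bv^1,\mu(\bv^1),\bv^2,\mu(\bv^2),\dots,\bv^k,\mu(\bv^k)$, whose vertices are distinct because the $\bv^j$ are distinct and have the same parity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:unit}]
Take a maximal family of disjoint cycles among the $C_\bw$, and let $k$ be its size. Every $C_\bw$ shares a vertex, and hence a dimer, with a member of the family. The family has at most $\Delta k$ dimers, and each of them lies in $C_\bw$ for at most $2\Delta$ vertices $\bw$, since $\bw$ must be adjacent to one of its endpoints. Therefore,
\[k\ge |A|/(2\Delta^2).\]
These cycles have length at most $2\Delta-2$ and can be switched independently. So, in $\cD_{\Delta-1}(\bbQ^d_\bn)$, the configuration $D$ has at least $k$ neighbours and lies in a component of size at least $2^k$.

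Taking $\Delta=2d$, Lemma~\ref{lem:count} gives $k\ge K$, which proves Theorem~\ref{th:main}. In $\bbQ^d$ with $d\ge3$, we may take $\Delta=d$, and $A=V$ because each $\varphi(\bv)$ has a coordinate equal to $0$ or $3$. Then $k\ge2^{d-1}/d^2$, which proves Theorem~\ref{th:unit}.
\end{proof}

\section{Many dense cubes: proof of Theorem~\ref{th:dense}}
In~\cite{HLT}, a dense cube is found by averaging the number of dimers over all unit cubes. We weight this average by a product of sines, the familiar principal Dirichlet eigenfunction of a box. This removes the need to treat the boundary separately.

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Let $s_i(t)=\sin(\pi t/n_i)$. For $\bx\in\prod_i[n_i-1]$, give the unit cube $C=\bx+\{0,1\}^d$ the weight $W(C)=\prod_i s_i(x_i)\in(0,1]$. The total weight is $Z=\prod_i\cot(\pi/(2n_i))$. For a vertex or an edge $a$, let $W(a)$ be the total weight of the unit cubes containing $a$.

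Consider an edge $\bu\bv$ with $u_i=t$ and $v_i=t+1$, and put $P=\prod_{j\ne i}(s_j(u_j-1)+s_j(u_j))$. As each $s_j$ vanishes at $0$ and $n_j$, wherever the edge lies we have $W(\bu\bv)=s_i(t)P$ and
\[W(\bu)+W(\bv)=\bigl(s_i(t-1)+2s_i(t)+s_i(t+1)\bigr)P=4\cos^2\Bigl(\frac{\pi}{2n_i}\Bigr)W(\bu\bv).\]
Let $\theta=\pi/(2\max_i n_i)$, and let $e(C)$ be the number of dimers inside $C$. Summing the last identity over all dimers yields $2^dZ\le4\cos^2\theta\sum_CW(C)e(C)$, that is,
\[\sum_CW(C)\bigl(e(C)-2^{d-2}\bigr)\ge2^{d-2}Z\tan^2\theta.\]
Only dense cubes contribute positively to the left side, and each contributes at most $2^{d-2}$. So there are at least $Z\tan^2\theta>0$ of them. On $\bbQ^d_n$, this bound equals $\cot^{d-2}\theta$, which is at least $(n/2)^{d-2}$ because $\tan\theta\le4\theta/\pi$ on $[0,\pi/4]$.

Now let $d=3$, and pick three dimers in a dense cube. An even vertex of the cube is adjacent to all of its odd vertices but one. So the even end of each of the three dimers is adjacent to the odd end of another. Following these edges until a dimer repeats produces an alternating cycle of length $4$ or $6$ in the cube. Distinct cubes whose corners $\bx$ agree modulo $2$ are disjoint, and one of the eight classes contains at least $n/16$ dense cubes. Their cycles can be switched independently.
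\end{proof}

\section{Connecting the hypercube: proof of Theorem~\ref{th:ergodic}}
As in~\cite{HLT}, we remove the dimers joining the two halves of $\bbQ^d$ and then use induction on $d$. The cycles that remove them exist because neighbourhoods in the hypercube grow quickly.

\subsection{Growth of neighbourhoods}
Let $N(X)$ denote the set of vertices having a neighbour in $X$. For $m\ge0$, let $F_m:\bbR\to[0,2^m]$ take the value $\sum_{0\le j\le k}\binom mj$ at each integer $k$, and be affine between consecutive integers. By Pascal's rule, $F_m(t)=F_{m-1}(t)+F_{m-1}(t-1)$ for $m\ge1$.

The following is a variant of the linearly interpolated form of Harper's inequality~\cite{Harper}; see \cite[Section~4.1]{EZ} for that form and for related inductive arguments going back to Frankl. We claim no novelty for it.

\begin{lemma}
\label{lem:growth}
Let $X$ be a non-empty set of vertices in a finite disjoint union of copies of $\bbQ^{m+1}$, and let $t\in\bbR$. If $|X|\ge F_m(t)$, then $|N(X)|\ge F_m(t+1)$.
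\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being clear from $F_0\le1$. Let $m\ge1$ and $F=F_{m-1}$. Define $\psi$ on $[0,2^{m-1}]$ by $\psi(F(s))=F(s+1)$ for $s\in[-1,m-1]$. Its successive slopes are $(m-1-k)/(k+1)$ for $k=0,\dots,m-1$, so $\psi$ is concave and non-decreasing. Also, $\psi(F(s))\ge F(s+1)$ for all $s\in\bbR$.

The last coordinate splits the graph into two disjoint unions of copies of $\bbQ^m$, joined by a perfect matching. Let $X_1,X_2$ be the two parts of $X$, of sizes $a_1\ge a_2$, so that $a_1+a_2\ge F(t)+F(t-1)$. We need $|N(X)|\ge F(t+1)+F(t)$.

If $a_1\ge F(t)$, then $X_1$ has at least $F(t+1)$ neighbours on its own side by induction, and $a_1$ neighbours on the other side, which suffices. Otherwise, $F(t-1)<a_2\le a_1<F(t)$, and in particular both parts are non-empty. Applying the induction hypothesis to each, and bounding $\psi$ from below by its chord over $[F(t-1),F(t)]$, we get
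\[|N(X)|\ge\psi(a_1)+\psi(a_2)\ge\psi(F(t-1))+\psi(F(t))\ge F(t)+F(t+1).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:ergodic}}
Call an edge of $\bbQ^d$ \emph{crossing} if it is parallel to the last axis. Deleting the crossing edges leaves a graph $H$ made of two copies of $\bbQ^{d-1}$. From now on, $N$ refers to $H$.

\begin{lemma}
\label{lem:crossing}
If a configuration on $\bbQ^d$ with $d\ge2$ has a crossing dimer, then switching some alternating cycle of length at most $4d-4$ lowers the number of crossing dimers by at least two.
\end{lemma}
\begin{proof}
On the $2^{d-1}$ even vertices, draw an arc $\bu\to\bv$ whenever $\bu\mu(\bv)$ is an edge of $H$, allowing loops. A set $X$ has out-neighbourhood $\mu(N(X))$ and in-neighbourhood $N(\mu(X))$. Since $\mu$ is a bijection, we may apply Lemma~\ref{lem:growth} with $m=d-2$ repeatedly, starting from $F_{d-2}(0)=1$. It shows that, within $d-2$ steps, each vertex reaches at least $F_{d-2}(d-2)=2^{d-2}$ vertices and is reached from at least as many.

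Within $d-1$ steps, each vertex reaches strictly more than $2^{d-2}$ vertices. Indeed, otherwise the set $R$ that it reaches within $d-2$ steps satisfies $|R|=2^{d-2}$ and $\mu(N(R))\subseteq R$. As $H$ is regular, $|N(R)|\le|R|$ forces $|N(R)|=|R|$ and makes $R\cup N(R)$ a union of components of $H$. By its size, it is exactly one component. It is also closed under $\mu$, contradicting the existence of a crossing dimer. By the pigeonhole principle, every vertex therefore reaches every other within $(d-1)+(d-2)=2d-3$ steps.

Let $\bv^1$ be the even end of a crossing dimer. It carries no loop, so an arc out of $\bv^1$ followed by a shortest path back forms a directed cycle $\bv^1\to\dots\to\bv^k\to\bv^1$ with $2\le k\le2d-2$. Then $\bv^1,\mu(\bv^2),\bv^2,\dots,\mu(\bv^k),\bv^k,\mu(\bv^1)$ is an alternating cycle of length $2k$ whose non-dimer edges all lie in $H$. It has a positive even number of crossing edges, all of which are dimers.
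\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ergodic}]
We show by induction on $d\ge1$ that $(d-1)2^{d-2}$ switchings of length at most $4d-4$ suffice to make all dimers parallel to the first axis. For $d=1$ there is nothing to do. For $d\ge2$, there are at most $2^{d-1}$ crossing dimers, and Lemma~\ref{lem:crossing} removes them in at most $2^{d-2}$ switchings. By induction, each half then needs at most $(d-2)2^{d-3}$ more, for a total of $(d-1)2^{d-2}$. Any two configurations are thus within this distance of the same configuration.
\end{proof}

\end{document}
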